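\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{probb}{Problem}
\renewcommand{\theprobb}{\Alph{probb}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\arabic*),topsep=2pt,itemsep=1pt}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
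\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MTM}{MTM}
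\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Differential symmetry breaking operators for reductive pairs:\\ root hyperplanes and a finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
Let $G'\subset G$ be real reductive groups with parabolic subgroups $P'\subset P$, subject to a finiteness condition that holds whenever $P$ is $G'$-compatible. We consider the differential symmetry breaking operators between arbitrary irreducible homogeneous vector bundles over $G/P$ and $G'/P'$. We prove that, as the continuous parameter varies, the dimension of the space of these operators depends only on which members of an explicit arrangement of root hyperplanes of $G$ and $G'$ contain the parameter. The operators form polynomial families along the flats of the arrangement. For the Lie algebra $\fg'$, and so for $G'$ when $P'$ is connected, we show further that the existence and the number of operators, for all bundles and all complex parameters together, are given by a finite table of integrality conditions, linear inequalities, congruences and polynomials.
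\end{abstract}

\tableofcontents

\section{Introduction}

A branching problem asks how a representation $\Pi$ of a Lie group $G$ behaves on a subgroup $G'$. If $\Pi$ is not unitary there is usually no decomposition to look for. One studies instead the $G'$-homomorphisms from $\Pi$ to a given representation of $G'$, called \textbf{symmetry breaking operators}. Finding them is Stage C of Kobayashi's program \cite{Ko15}, which follows the abstract theory (Stage A) and the branching laws (Stage B). This paper concerns the operators of Stage C that are differential operators between flag varieties.

Let $G'\subset G$ be reductive, and let $P'\subset P$ be parabolic subgroups of $G'$ and $G$. Finite-dimensional irreducible representations $V$ of $P$ and $W$ of $P'$ define homogeneous vector bundles $\cV\to G/P$ and $\cW\to G'/P'$.

\begin{prob}\label{prob-first}
Describe the space $\Diff_{G'}(\cV,\cW)$ of $G'$-equivariant differential operators $C^\infty(G/P,\cV)\to C^\infty(G'/P',\cW)$.
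\end{prob}

The Rankin--Cohen brackets \cite{Co} and Juhl's operators \cite{Ju} are the classical examples. With Kobayashi's F-method \cite{Ko13,KP1} the problem has been solved for scalar bundles in conformal geometry \cite{KOSS}, for several Hermitian symmetric pairs \cite{KP2}, and for differential forms on spheres \cite{KKP}. For $(SO_0(4,1),SO_0(3,1))$, P\'erez-Vald\'es treated the bundle of rank three \cite{PV1} and then two infinite series of bundles \cite{PV2,PV3}. The pair $(GL(3,\R),GL(2,\R))$ is settled in \cite{DKP}. Besides operators that come in families, these works and \cite{KS} exhibit \emph{sporadic} operators, which exist only at special parameters. For real forms of $(O(n+1,\C),O(n,\C))$, Kobayashi \cite{Ko26} has shown that multiplicities are stable under lattice translations of the parameter inside explicit convex regions. For a general pair, the branching law of a generalized Verma module is known in the Grothendieck group \cite{Ko12}. This determines the operators at generic parameters, but it does not detect the sporadic ones.

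Each of these classifications ends in a short list of linear equations, inequalities and integrality conditions. The method does not explain why. It produces a matrix that depends on several parameters, and the rank of such a matrix could drop along any algebraic variety. Indeed, for the Lie algebra of vector fields on the line, invariant operators do occur at irrational weights \cite{FF}. We consider the following two problems for an arbitrary reductive pair.

\begin{probb}
Locate the parameters at which $\dim\Diff_{G'}(\cV,\cW)$ jumps. Is this dimension, for all bundles together, always described by finitely many conditions?
\end{probb}

\begin{probb}
Determine how the operators depend on the parameters. Which of them belong to families, and where can isolated ones occur?
\end{probb}

We write $\N=\{0,1,2,\dots\}$ and $\N_+=\{1,2,\dots\}$.

\subsection{Main results}

Our real reductive groups are finite coverings of open subgroups of real reductive algebraic groups, and the inclusion $G'\subset G$ is algebraic. German letters denote complexified Lie algebras. Choose Levi factors $L'\subset L$ of $P'\subset P$, and write $\fp=\fl+\fu$ and $\fp'=\fl'+\fu'$. Choose Cartan subalgebras $\ft'\subset\ft$ of $\fl'$ and $\fl$, and positive systems $\Delta'^+$ and $\Delta^+$ whose Borel subalgebras lie in $\fp'$ and $\fp$. Let $\rho'$ and $\rho$ be their half sums, and let $\fb'=\ft'+\fn'$ be the Borel subalgebra of $\fg'$. We assume throughout:
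\begin{equation}\tag{F}\label{F}
\text{some } E\in\ft' \text{ takes positive values on } \Delta'^+ \text{ and on the roots of } \fu .
\end{equation}
This condition makes all our spaces finite-dimensional. It holds if $\fp$ is $\fg'$-compatible in the sense of \cite{Ko12}, that is, if $\fp$ is the sum of the non-negative eigenspaces of a hyperbolic element of $\fg'$: it suffices to perturb that element. It also holds in some non-compatible cases, for instance for all three embeddings of $GL(2,\R)$ in \cite{DKP}.

Fix connected complex reductive groups $G_\C$ and $G'_\C$ with Lie algebras $\fg$ and $\fg'$ and with simply connected derived groups, such that $\fg'\subset\fg$ integrates to a homomorphism. Let $T$ and $T'$ be their maximal tori, and let $\Lambda=X^*(T)\oplus X^*(T')$ be the character lattice of $T\times T'$.

For an $\fl$-dominant integral $\mu\in\ft^*$, let $M_\fp(\mu)$ be the generalized Verma module of highest weight $\mu$. For $\nu\in\ft'^*$ put
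\[
d(\mu,\nu):=\dim\Hom_{\fg'}\bigl(M_{\fb'}(\nu),M_\fp(\mu)\bigr).
\]
If $P'$ is connected and $V^\vee$, $W^\vee$ are irreducible for $\fl$, $\fl'$ with highest weights $\mu$, $\nu$, then $d(\mu,\nu)=\dim\Diff_{G'}(\cV,\cW)$; see Section \ref{sec-duality}. We therefore call these homomorphisms \emph{operators with parameter} $(\mu,\nu)$. They can exist only on
\[
\cP:=\{(\mu,\nu): \mu \text{ is $\fl$-dominant integral},\ \mu|_{\ft'}-\nu\in X^*(T')\}.
\]
Twisting both bundles by the same character of $\fp$ moves the parameter in the directions
\[
\fc:=\{(\gamma,\gamma|_{\ft'}):\gamma\in(\fp/[\fp,\fp])^*\}.
\]
We call the affine spaces $x+\fc$ ($x\in\cP$) the \emph{families}. In the notation of \cite{PV1}, a family is obtained by fixing $m$ and $\nu-\lambda$ and letting $\lambda$ vary.

\begin{defn}
The \textbf{critical hyperplanes} are the following, for $m\in\N_+$:
\begin{align}
\pr{\mu+\rho}{\alpha^\vee}&=m &&(\alpha \text{ a root of }\fu),\label{hyp1}\\
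\pr{\nu+\rho'}{\beta^\vee}&=-m &&(\beta\in\Delta'^+).\label{hyp2}
\end{align}
A \textbf{flat} is a non-empty intersection of a family with a set, possibly empty, of critical hyperplanes. We write $F(x)$ for the smallest flat through $x\in\cP$.
\end{defn}

The first two theorems answer Problem A.

\begin{thm}\label{main1}
For all $x\in\cP$ and $y\in F(x)$ we have $d(y)\ge d(x)$. Consequently, in each family:
\begin{enumerate}
\item $d(x)$ depends only on the set of critical hyperplanes that contain $x$;
\item for every $k$, the set $\{x: d(x)\ge k\}$ is a finite union of flats.
\end{enumerate}
\end{thm}

A root of $\fg\oplus\fg'$ is \emph{integral} for $x$ if its coroot takes an integer value on $x$. A \emph{cell} is a subset of $\Lambda$ defined by finitely many rational linear inequalities and congruences. A function on a subset of $\Lambda$ is \emph{tabular} if that subset is a finite disjoint union of cells, on each of which the function is a polynomial that is either identically zero or everywhere positive.

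\begin{thm}\label{main2}
There are finitely many rational points $x_1,\dots,x_r\in\ft^*\oplus\ft'^*$ and rational subspaces $\fc_1,\dots,\fc_r\subset\fc$ with the following properties.
\begin{enumerate}
\item For every $x\in\cP$ there is a unique $j$ such that $x$ and $x_j$ have the same integral roots and $x=x_j+\xi+c$ with $\xi\in\Lambda$, $c\in\fc_j$. Moreover $x_j+\xi\in\cP$ and $d(x)=d(x_j+\xi)$.
\item For each $j$, the function $\xi\mapsto d(x_j+\xi)$ on $\{\xi\in\Lambda:x_j+\xi\in\cP\}$ is tabular.
\end{enumerate}
\end{thm}

The highest weights of the fibres are among the variables here. So a single finite table gives the existence and the number of operators for all bundles and all complex parameters. The next theorem answers Problem B.

\begin{thm}\label{main3}
\begin{enumerate}
\item For every flat $F$ there are finitely many families of operators $\mathbb D_k(x)$, depending polynomially on $x\in F$, which span the space of all operators with parameter $x$ whenever $F(x)=F$.
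\item There is $N_0\in\N_+$ such that $\dim F(x)\ge1$ for all $x\in\cP\setminus\frac1{N_0}\Lambda$. Hence an operator that belongs to no polynomial family over a flat of positive dimension has a rational parameter, with denominator dividing $N_0$.
\end{enumerate}
\end{thm}

Theorem \ref{main1} also holds for the groups themselves, with no connectedness assumption. Let $\fa$ be the complexified Lie algebra of the split component of $L$. For $\lambda\in\fa^*$, let $\cV_\lambda$ and $\cW_\lambda$ be the bundles attached to $V\otimes\C_\lambda$ and $W\otimes\C_\lambda|_{L'}$. By a \emph{critical condition} on $\lambda$ we mean the requirement that $(\mu-\lambda,\nu-\lambda|_{\ft'})$ lie on a given critical hyperplane, where $\mu$ and $\nu$ are highest weights of constituents of $V^\vee|_\fl$ and $W^\vee|_{\fl'}$.

\begin{thm}\label{main4}
If $\lambda'$ satisfies every critical condition that $\lambda$ satisfies, then
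\[
\dim\Diff_{G'}(\cV_{\lambda'},\cW_{\lambda'})\ge\dim\Diff_{G'}(\cV_\lambda,\cW_\lambda).
\]
\end{thm}

\begin{rem}
(1) We prove Theorems \ref{main1} and \ref{main2} also for the dimensions of all the higher cohomology spaces $H^i(\fn',M_\fp(\mu))_\nu$.

(2) For $G=G'$, statements of this kind go back to Bernstein--Gelfand--Gelfand, Jantzen and Soergel \cite{BGG,Ja,So}. For $G\ne G'$ we assume neither that the pair is symmetric nor that multiplicities are bounded. As far as we know, Theorem \ref{main1} is new already for tensor products of Verma modules. Both kinds of critical hyperplanes are needed; see Section \ref{sec-examples}.

(3) The theorems say where jumps can occur and what form the classification takes. They do not compute the entries of the table for a given pair, and they do not give closed formulas for the operators.
\end{rem}

The proof replaces the F-system by the direct image of a rank one connection from a Bott--Samelson variety. The critical hyperplanes turn out to be the conditions for trivial monodromy around the boundary divisors, and an argument with weights shows that nothing else can cause a jump. Several ingredients are borrowed. The geometric realization is a version of the duality theorem of Hecht, Mili\v ci\'c, Schmid and Wolf \cite{HMSW}. The control of a deformation $f^\eps$ by weights comes from Beilinson and Bernstein \cite{BB2}, and the degeneration argument is Deligne's \cite{De}. Since our parameters are complex, we take the weights from Mochizuki's mixed twistor $\cD$-modules \cite{Mo2}. Schechtman, Terao and Varchenko \cite{STV} related Kac--Kazhdan conditions to monodromy at the boundary for certain hyperplane arrangements. The linearity of jump loci for the cohomology of rank one local systems is studied in \cite{Bu,BW,Li}.

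\section{The duality theorem and relative cohomology}\label{sec-duality}

The F-method rests on the following result.

\begin{fact}[{\cite[Thm.~2.9]{KP1}}]\label{fact-duality}
There is a natural isomorphism
$\Diff_{G'}(\cV,\cW)\simeq\Hom_{P'}\bigl(W^\vee,U(\fg)\otimes_{U(\fp)}V^\vee\bigr)$.
\end{fact}

The module $M_\fp(\mu)$ is locally finite for $\fl'$. Hence an $\fn'$-invariant vector of weight $\nu$ generates an irreducible $\fl'$-module on which $\fu'$ acts by zero. This gives the equality $d(\mu,\nu)=\dim\Diff_{G'}(\cV,\cW)$ stated above. More generally, put
\[
h^i(\mu,\nu):=\dim H^i(\fn',M_\fp(\mu))_\nu ,
\]
so that $d=h^0$. By \eqref{F}, the $\ft'$-weight spaces of $M_\fp(\mu)$ are finite-dimensional. Along a family we identify all the modules $M_\fp(\mu)$ with one vector space, by the Poincar\'e--Birkhoff--Witt theorem. The algebra $\fg$ then acts by operators that are polynomial in the parameter.

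It is convenient to put the two highest weights on an equal footing. Let $e=\dim\fn'$.

\begin{lemma}\label{lem-relative}
Let $I$ be the restricted dual of the $(\fg\oplus\fg')$-module $M_\fp(\mu)\otimes M_{\fb'}(-\nu-2\rho')$, and let $\fg'$ act diagonally. Then $h^i(\mu,\nu)=\dim H^{e-i}(\fg',\ft';I)$.
\end{lemma}

\begin{proof}
Write $M=M_\fp(\mu)$. As a $\fg'$-module, the tensor product is $U(\fg')\otimes_{U(\fb')}(M\otimes\C_{-\nu-2\rho'})$. Its $\ft'$-weight spaces are finite-dimensional by \eqref{F}. By Shapiro's lemma, $H^j(\fg',\ft';I)$ is dual to
\[
H_j(\fb',\ft';M\otimes\C_{-\nu-2\rho'})=H_j(\fn',M)_{\nu+2\rho'}.
\]
By Poincar\'e duality for $\fn'$, this space is isomorphic to $H^{e-j}(\fn',M)_\nu$.
\end{proof}

\section{Reduction theorems and proof of Theorems \ref{main1}--\ref{main3}}\label{sec-reduction}

\subsection{Reduction theorems}\label{sec-setting}

We now work with a single complex group. Let $H$ be a connected complex reductive group with simply connected derived group. We fix the following data.
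\begin{itemize}[itemsep=1pt]
\item A Borel subgroup $B=SN$ with maximal torus $S$. We write $\Phi^+$ for the positive roots, $\delta$ for their half sum and $\sW$ for the Weyl group, and we put $\Lambda=X^*(S)$.
\item A parabolic subgroup $Q\supset B$ with Levi factor $L_Q\supset S$. We write $\Phi^+_Q$ and $\sW_Q$ for the positive roots and the Weyl group of $L_Q$, and $\fq^-$ for the opposite parabolic subalgebra.
\item A connected reductive subgroup $K\subset H$, with a Borel subgroup $B_K\subset Q$ and a maximal torus $T_K\subset B_K\cap S$. We assume that some element of $\ft_K$ is positive on $\Phi^+\setminus\Phi_Q^+$.
\end{itemize}
Let $\cQ$ be the set of $\fl_Q$-dominant integral $\lambda\in\fs^*$ with $\lambda|_{\ft_K}\in X^*(T_K)$. For $\lambda\in\cQ$, let $F_\lambda$ be the irreducible $\fl_Q$-module of highest weight $\lambda$. Let $I(\lambda)$ be the $\fs$-finite part of $\Hom_{U(\fq^-)}(U(\fh),F_\lambda)$. This is the dual $M_\fq(\lambda)^\vee$ of the generalized Verma module in category $\cO$. Put
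\[
k^i(\lambda):=\dim H^i(\fk,\ft_K;I(\lambda))<\infty .
\]
Let $R_n=\C[\eps]/(\eps^n)$. For a character $\gamma$ of $\fq$, define $I_n(\lambda,\gamma)$ in the same way as $I(\lambda)$, with $F_\lambda$ replaced by the module $F_\lambda\otimes R_n$ on which the action of $\fl_Q$ is twisted by $\eps\gamma$.

\begin{thm}[\textbf{Continuous directions}]\label{thm-flat}
Let $\lambda\in\cQ$, and let $\gamma$ be an algebraic character of $Q$ that is trivial on $T_K$. Suppose that
\begin{equation}\label{eq-gamma}
\pr{\gamma}{\alpha^\vee}=0\quad\text{for every }\alpha\in\Phi^+\text{ with }\pr{\lambda+\delta}{\alpha^\vee}\in\N_+ .
\end{equation}
Then $\dim H^i(\fk,\ft_K;I_n(\lambda,\gamma))=n\,k^i(\lambda)$ for all $i$ and $n$.
\end{thm}

\begin{thm}[\textbf{Lattice directions}]\label{thm-lattice}
For every rational $\lambda_*\in\fs^*$, the function $\xi\mapsto k^i(\lambda_*+\xi)$ on $\{\xi\in\Lambda:\lambda_*+\xi\in\cQ\}$ is tabular.
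\end{thm}

These theorems are proved in Sections \ref{sec-proof-flat} and \ref{sec-proof-lattice}. We first deduce the main results from them.

\subsection{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

Take $H=G_\C\times G'_\C$ and $S=T\times T'$, and let $K=G'_\C$ be embedded diagonally. We reverse all positive systems, so that
\[
\Phi^+=-(\Delta^+\sqcup\Delta'^+),\qquad \fq=\fp^-\oplus\fb'^-,\qquad \fb_K=\fb'^- .
\]
The eigenvalues of $E$ are non-positive on $\fb'^-$ and positive on $\fu$. Hence $\fb'^-\subset\fp^-$ and $B_K\subset Q$. The element $-E$ is positive on $\Phi^+\setminus\Phi_Q^+$, so we are in the setting of Section \ref{sec-setting}.

The map $(\mu,\nu)\mapsto\lambda=(-\mu,\nu+2\rho')$ is a bijection $\cP\to\cQ$, and the module $I$ of Lemma \ref{lem-relative} is $I(\lambda)$. Therefore
\[
h^i(\mu,\nu)=k^{e-i}(\lambda),\qquad \lambda+\delta=(-\mu-\rho,\ \nu+\rho').
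\]
Under this bijection, $\fc$ becomes the space of characters of $\fq$ that vanish on $\ft_K$. The critical hyperplanes become the hyperplanes $\pr{\lambda+\delta}{\alpha^\vee}=m$ with $\alpha\in\Phi^+\setminus\Phi_Q^+$ and $m\in\N_+$. For $\alpha\in\Phi_Q^+$, condition \eqref{eq-gamma} is automatic.

\begin{proof}[Proof of Theorem \ref{main1}]
We prove the theorem for every $h^i$. Let $\lambda$ correspond to $x$. The flat $F(x)$ corresponds to $\lambda+\fc_\lambda$, where $\fc_\lambda$ is spanned by the lattice of all $\gamma$ allowed in Theorem \ref{thm-flat}. Over the family, the standard complexes $\Hom_{\ft_K}(\bigwedge^\bullet(\fk/\ft_K),I(\cdot))$ form a bounded complex of free modules of finite rank over the polynomial ring. Hence $k^i$ is upper semicontinuous for the Zariski topology.

Restrict this complex to a line $\lambda+\eps\gamma$ with $\gamma$ in that lattice. It becomes a direct sum of shifts of $\C[\eps]$ and of complexes $\C[\eps]\to\C[\eps]$ with non-zero differential. So its reduction modulo $\eps^n$ has $i$-th cohomology of dimension $ng+O(1)$, where $g$ is the generic value of $k^i$ on the line. Theorem \ref{thm-flat} gives $g=k^i(\lambda)$. Thus the whole line lies in the closed set $\{k^i\ge k^i(\lambda)\}$. These lines are Zariski dense in $\lambda+\fc_\lambda$, and the inequality follows.

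Assertion (1) follows by symmetry. The set in (2) is Zariski closed, and it is a union of flats. There are only countably many flats in a family, so each irreducible component of this set is a flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the algebraic torus $(\ft^*\oplus\ft'^*)/\Lambda$, on which each coroot defines a character. The conditions that $\mu$ be $\fl$-integral and that $\mu|_{\ft'}-\nu\in X^*(T')$ define a closed subgroup with Lie algebra $\fc$. For a set $R$ of roots of $\fg\oplus\fg'$, let $A_R$ be the subgroup of it on which all roots of $R$ are integral.

Enumerate the pairs $(R_j,C_j)$ in which $C_j$ is a component of $A_{R_j}$ containing a point whose set of integral roots is exactly $R_j$. There are finitely many such pairs. The points in question form an open subset of $C_j$, and torsion points are dense in $C_j$. So one of them lifts to a rational point $x_j$. Let $\fc_j$ be the Lie algebra of $A_{R_j}$.

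Any $x\in\cP$ determines $j$ through its set of integral roots and the component that contains it. Then $x=x_j+\xi+c$ with $\xi\in\Lambda$ and $c\in\fc_j$. The points $x$ and $x_j+\xi$ lie in one family and have the same integral roots, and the corresponding coroots vanish on $c$. Hence they lie on the same critical hyperplanes, and (1) follows from Theorem \ref{main1}. Assertion (2) is Theorem \ref{thm-lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) The operators with parameter $x\in F$ form the kernel of the matrix
\[
A(x):M_\fp(\mu)_\nu\longrightarrow\bigl(\fn'^*\otimes M_\fp(\mu)\bigr)_\nu ,
\]
whose entries lie in $\C[F]$. Let the $\mathbb D_k$ be generators of the kernel of $A$ over $\C[F]$. If $F(x)=F$, then the rank of $A$ on $F$ is maximal at $x$, by Theorem \ref{main1}. The cokernel and the image of $A$ are then locally free near $x$, so the kernel commutes with specialization at $x$.

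(2) Let $j$ be the index attached to $x$ by Theorem \ref{main2}. We have $x+\fc_j\subset F(x)$. If $F(x)$ is a point, then $\fc_j=0$ and $x\in x_j+\Lambda$. Take for $N_0$ a common denominator of the $x_j$.
\end{proof}

It remains to prove the reduction theorems. We keep the setting of Section \ref{sec-setting} and proceed in two steps.
\begin{itemize}[itemsep=1pt]
\item \underline{Step 1}. Express $H^i(\fk,\ft_K;I_n(\lambda,\gamma))$ through the direct image of a connection.
\item \underline{Step 2}. Show that such direct images deform without obstruction.
\end{itemize}

\section{Step 1: Realization on the base affine space}\label{sec-step1}

Put $\cB=H/B$ and $\tB=H/N$, and let $p:\tB\to\cB$ be the projection. The algebra $\fh$ acts on functions by left translation, $(Y\varphi)(x)=\frac{d}{dt}\varphi(e^{-tY}x)|_{t=0}$, and $\fs$ acts by right translation. All $\cD$-modules are algebraic and quasi-coherent. We write $f_+$ for the derived direct image and $f^*$ for the inverse image of $\cO$-modules.

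We call a $\cD_{\tB}$-module \emph{monodromic} if it is weakly equivariant for the right action of $S$, and the difference of the two resulting actions of $\fs$ is locally finite. For such a module $\cM$, let $(p_*\cM)^\kappa$ be the generalized $\kappa$-eigensheaf for the action of $\fs$ through $\cD_{\tB}$. Its space of global sections is an $\fh$-module, which we denote by $\Gamma_\kappa(\cM)$. The functor $\Gamma_\kappa$ is exact if $\Real(\kappa+\delta)$ is dominant (Fact \ref{fact-BB}).

\subsection{The modules $I_n(\lambda,\gamma)$}\label{sec-modules}

Fix $\lambda\in\cQ$ and an algebraic character $\gamma$ of $Q$ that is trivial on $T_K$. Let $w\in\sW$ be the element that makes $w^{-1}(\Real(\lambda+\delta)-t\delta)$ antidominant for small $t>0$. Then for $\alpha\in\Phi^+$,
\begin{equation}\label{eq-w}
w^{-1}\alpha<0\iff\Real\pr{\lambda+\delta}{\alpha^\vee}>0 .
\end{equation}
Define $\kappa$ by
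\begin{equation}\label{eq-kappa}
\kappa+\delta=-w^{-1}(\lambda+\delta).
\end{equation}
Then $\Real(\kappa+\delta)$ is dominant. Since $\lambda$ is $\fl_Q$-dominant, \eqref{eq-w} gives $w^{-1}\Phi^+_Q<0$. Hence $w=w_Qv$, where $w_Q$ is the longest element of $\sW_Q$ and $v$ is the shortest element of $\sW_Qw$.

Let $\Omega=QvB/N$, and let $\iota:\Omega\to\tB$ be the inclusion. The map $\iota$ is affine, because $QvB$ is the preimage in $H$ of an affine Schubert cell of $Q\backslash H$. So $\iota_+$ is exact. The variety $\Omega$ is the $Q$-orbit of $\dot vN$, and the stabilizer of this point is unipotent. Every algebraic character $\psi$ of $Q$ therefore defines a unit on $\Omega$:
\[
f_\psi(g\dot vN):=\psi(g)^{-1}\qquad(g\in Q).
\]
This unit has weight $\psi$ for the left action of $Q$, and weight $-v^{-1}\psi=-w^{-1}\psi$ for the right action of $S$. For a character $\chi$ of $\fq$, we treat $f_\chi$ as a symbol whose logarithmic derivative is defined by linearity in $\chi$.

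The derived group of $H$ is simply connected, so we can choose a character $\chi$ of $\fq$ with $\lambda-\chi\in\Lambda$. Put
\[
\cL_n:=(\cO_\Omega\otimes R_n)\,f_\chi f_\gamma^{\eps},\qquad \cM_n:=\iota_+\cL_n .
\]
Each $\cL_n$ is a regular connection, and each $\cM_n$ is monodromic. We have $\kappa\equiv-w^{-1}\chi$ modulo $\Lambda$. Multiplication by $\eps$ gives exact sequences
\begin{equation}\label{eq-ses}
0\to\cM_{n-1}\to\cM_n\to\cM_1\to0 .
\end{equation}

The module $\cM_n$ is weakly $Q$-equivariant, and the action of $\fq$ through $\cD_{\tB}$ exceeds the differential of the $Q$-action by $\chi+\eps\gamma$. On $\fb_K$ the character $\gamma$ vanishes, and $\chi$ integrates to a character of $B_K$ because $\lambda\in\cQ$. After a twist by this character, \eqref{eq-ses} is a sequence of strongly $B_K$-equivariant $\cD$-modules.

\begin{prop}\label{prop-sections}
There is an isomorphism of $\fh$-modules $\Gamma_\kappa(\cM_n)\simeq I_n(\lambda,\gamma)$.
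\end{prop}

\begin{proof}
Suppose first that $n=1$. The variety $\Omega$ is the union of the smooth affine cells $BuvB/N$ with $u\in\sW_Q$. The cell indexed by $u$ has codimension $\ell(uw_Q)$. The Cousin complex \cite{Ke} of this stratification resolves $\cL_1$ by the direct images of its restrictions to the cells. Applying $\iota_+$, we obtain a resolution of $\cM_1$ by the modules $\cJ_{uv}$ of Fact \ref{fact-BB}.

By that fact and \eqref{eq-kappa}, $\Gamma_\kappa(\cJ_{uv})$ is the dual Verma module of highest weight $uw_Q(\lambda+\delta)-\delta$. As $\Gamma_\kappa$ is exact, $\Gamma_\kappa(\cM_1)$ is a submodule of $M_\fb(\lambda)^\vee$ with character
\[
\sum_{u\in\sW_Q}(-1)^{\ell(u)}\ch M_\fb\bigl(u(\lambda+\delta)-\delta\bigr)=\ch M_\fq(\lambda).
\]
It is locally finite for $\fq$, by the $Q$-equivariance. The largest such submodule of $M_\fb(\lambda)^\vee$ is $M_\fq(\lambda)^\vee$ \cite[Ch.~9]{Hu}. Hence $\Gamma_\kappa(\cM_1)=I(\lambda)$.

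For general $n$, exactness shows that $\Gamma_\kappa(\cM_n)$ is a free $R_n$-module whose reduction modulo $\eps$ is $I(\lambda)$. Its $\fq$-action, diminished by $\chi+\eps\gamma$, integrates to an algebraic $R_n$-linear action of $Q$. Decompose it under a central cocharacter of $L_Q$ that is positive on $\Phi^+\setminus\Phi_Q^+$. The top eigenspace is free over $R_n$. Since $L_Q$ is reductive, this eigenspace is isomorphic, as an $\fl_Q$-module, to $F_\lambda\otimes R_n$ twisted by $\eps\gamma$.

The projection onto the top eigenspace is $\fq^-$-linear. By Frobenius reciprocity it induces an $R_n$-linear homomorphism $\Gamma_\kappa(\cM_n)\to I_n(\lambda,\gamma)$. This map is an isomorphism modulo $\eps$, and both modules are free over $R_n$. So it is an isomorphism.
\end{proof}

\subsection{Relative cohomology as a direct image}

Let $e=\dim K/B_K$, and consider the maps
\[
K\times^{T_K}\tB\xrightarrow{\ q\ }K\times^{B_K}\tB\xrightarrow{\ a\ }\tB,\qquad a[k,x]=kx .
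\]
Let $\cM$ be a strongly $B_K$-equivariant monodromic module. Then $\cO_K\boxtimes\cM$ descends to a $\cD$-module $\cM^\sharp$ on $K\times^{B_K}\tB$. The map $[k,x]\mapsto(kT_K,kx)$ identifies $K\times^{T_K}\tB$ with $K/T_K\times\tB$. It turns $aq$ into the second projection, which is affine. Define the relative de Rham complex
\[
\DR(\cM):=(aq)_*\bigl(\Omega^\bullet_{K/T_K}\otimes q^*\cM^\sharp\bigr),
\]
placed in degrees $0,\dots,2e$. It is a complex of weakly $K$-equivariant monodromic modules, and it is exact as a functor of $\cM$.

\begin{prop}\label{prop-DR}
Suppose that $\Real(\kappa+\delta)$ is dominant. There are natural isomorphisms, compatible with connecting homomorphisms,
\[
\cH^i\DR(\cM)\simeq\cH^{i-e}(a_+\cM^\sharp),\qquad
H^i(\fk,\ft_K;\Gamma_\kappa(\cM))\simeq\Gamma_\kappa\bigl(\cH^i\DR(\cM)\bigr)^K .
\]
\end{prop}

\begin{proof}
The map $q$ is a locally trivial fibration whose fibre is an affine space of dimension $e$. Hence $q_+q^*\cM^\sharp\simeq\cM^\sharp[e]$. On the other hand $(aq)_+q^*\cM^\sharp=\DR(\cM)[2e]$. This proves the first isomorphism.

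For the second, note that
\[
\Gamma_\kappa(\DR^j(\cM))=\bigl(\C[K]\otimes\textstyle\bigwedge^j(\fk/\ft_K)^*\otimes\Gamma_\kappa(\cM)\bigr)^{T_K},
\]
where $K$ acts by left translation on $\C[K]$. The fibres of $aq$ are swept out by the curves $(ke^{tY},e^{-tY}x)$ with $Y\in\fk$. So the derivative in the direction $Y$ is the sum of the right derivative on $\C[K]$ and the action of $Y$ on $\Gamma_\kappa(\cM)$. The $K$-invariants therefore form the standard complex $\Hom_{\ft_K}(\bigwedge^\bullet(\fk/\ft_K),\Gamma_\kappa(\cM))$. Both $\Gamma_\kappa$ and the functor of $K$-invariants are exact, so they commute with cohomology.
\end{proof}

\section{Step 2: Direct images of deformed connections}\label{sec-step2}

The result of this section involves no group. Let $\pi:Z\to Z_0$ be a projective morphism of smooth connected quasi-projective varieties. Let $D=\bigcup D_i$ be a simple normal crossing divisor in $Z$, with irreducible components $D_i$, and let $j:U=Z\setminus D\to Z$ be the inclusion. Let $\cL$ be a regular connection of rank one on $U$, and let $f$ be a unit on $U$. Put
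\[
\cN_n:=j_+\bigl((\cL\otimes R_n)f^\eps\bigr).
\]

\begin{prop}\label{prop-key}
Suppose that $\ord_{D_i}f=0$ for every $i$ such that $\cL$ has trivial monodromy around $D_i$. Then for all $n\ge 2$, the connecting homomorphisms
$\cH^i\pi_+\cN_1\to\cH^{i+1}\pi_+\cN_{n-1}$
of the sequence $0\to\cN_{n-1}\to\cN_n\to\cN_1\to0$ are zero.
\end{prop}

Let $D'$ be the union of the $D_i$ around which the monodromy is non-trivial, and let $\Sigma$ index the other components. Let $j^\circ:Z^\circ=Z\setminus D'\to Z$ be the inclusion. Then $\cL$ extends to a regular connection $\cL^\circ$ of rank one on $Z^\circ$. By the hypothesis, $f$ extends to a unit on $Z^\circ$.

Filter $\cN_1$ by the number of polar components in $\Sigma$:
\[
\mathsf P_a:=\sum_{J\subset\Sigma,\ |J|\le a}j^\circ_+\bigl(\cL^\circ(*D_J)\bigr),\qquad D_J:=\bigcup_{i\in J}D_i .
\]
Each $\mathsf P_a$ is a $\cD_Z$-submodule, and it is stable under multiplication by regular functions on open subsets of the form $U'\cap Z^\circ$, with $U'$ open in $Z$. As an $\cO_Z$-module, $\cN_n=\bigoplus_{b=0}^{n-1}\eps^b\cN_1$. A vector field $\partial$ acts by
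\begin{equation}\label{eq-action}
\partial(\eps^bm)=\eps^b\,\partial m+\eps^{b+1}\frac{\partial f}{f}\,m .
\end{equation}
Put $W_k:=\bigoplus_{b=0}^{n-1}\eps^b\,\mathsf P_{k+2b}\subset\cN_n$.

\begin{lemma}\label{lem-split}
Each $W_k$ is a $\cD_Z$-submodule, and as $\cD_Z$-modules
\[
W_k/W_{k-2}\simeq\bigoplus_{b=0}^{n-1}\mathsf P_{k+2b}/\mathsf P_{k+2b-2}.
\]
The submodule $W_{k-1}/W_{k-2}$ corresponds to $\bigoplus_b\mathsf P_{k+2b-1}/\mathsf P_{k+2b-2}$.
\end{lemma}

\begin{proof}
The function $\partial f/f$ is regular on $Z^\circ$. So for $m\in\mathsf P_{k+2b}$, the last term of \eqref{eq-action} lies in $\eps^{b+1}\mathsf P_{k+2b}$, which is contained in $W_{k-2}$.
\end{proof}

\begin{lemma}\label{lem-degenerate}
The spectral sequence $E_1^{-k,i+k}=\cH^i\pi_+(W_k/W_{k-1})\Rightarrow\cH^i\pi_+\cN_n$ degenerates at $E_2$.
\end{lemma}

\begin{proof}
We use Fact \ref{fact-twistor}. By (3), the module $(\cL^\circ\otimes R_n)f^\eps$ lifts to an object $\cT_n$ on $Z^\circ$. Its $\eps$-adic quotients are the Tate twists $\cT_1(b)$, where $\cT_1$ is smooth and pure, of weight $k_0$ say. By (2), the modules
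\[
\mathsf P_a\otimes R_n=\sum_{|J|\le a}j^\circ_+\bigl((\cL^\circ\otimes R_n)f^\eps(*D_J)\bigr)
\]
lift to subobjects of a lift of $\cN_n$. So do their images under $\eps^b$, and hence so do the $W_k$. The localization functors are exact. It follows that the lift of $W_k/W_{k-1}$ is the direct sum of the objects
\[
\bigl(j^\circ_*\,\mathcal G_a\bigr)(b),\qquad a-2b=k,\quad 0\le b<n ,
\]
where $\mathcal G_a$ is the $a$-th polar graded piece of $\cT_1(*D_\Sigma)$ on $Z^\circ$. By (4), $\mathcal G_a$ is pure of weight $k_0+a$.

The $\cD$-module underlying $\mathcal G_a$ is the sum, over $|J|=a$, of the direct images of the restrictions of $\cL^\circ$ to $Z^\circ\cap\bigcap_{i\in J}D_i$. Each of these restrictions is a regular connection of rank one. It has non-trivial monodromy around every component of the normal crossing divisor that $D'$ cuts out on $\bigcap_{i\in J}D_i$. Its $!$-extension and its $*$-extension across that divisor therefore coincide. Since the forgetful functor is exact and faithful, $j^\circ_!\mathcal G_a\to j^\circ_*\mathcal G_a$ is an isomorphism. By (2), $j^\circ_*\mathcal G_a$ is pure of weight $k_0+a$.

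Thus $W_k/W_{k-1}$ lifts to a pure object of weight $k_0+k$. By (1), the whole spectral sequence lifts, and $E_r^{-k,i+k}$ is pure of weight $k_0+k+i$. The differential $d_r$ maps it to a term of weight $k_0+(k-r)+(i+1)$. For $r\ge2$ these weights differ, so $d_r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
The differential $d_1$ is the connecting homomorphism of
\[
0\to W_{k-1}/W_{k-2}\to W_k/W_{k-2}\to W_k/W_{k-1}\to0 .
\]
By Lemma \ref{lem-split}, the page $(E_1,d_1)$ for $\cN_n$ is the direct sum of $n$ copies of the page for $\cN_1$, with $k$ shifted and the total degree $i$ unchanged. All the terms are holonomic, so they have finite length. Lemma \ref{lem-degenerate} now gives
\[
\operatorname{length}\cH^i\pi_+\cN_n=n\cdot\operatorname{length}\cH^i\pi_+\cN_1\qquad\text{for all } i \text{ and } n.
\]
So in the long exact sequence, the length of $\cH^i\pi_+\cN_n$ is the sum of the lengths of its two neighbours. This forces the connecting homomorphisms to vanish.
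\end{proof}

\section{Proof of Theorem \ref{thm-flat}}\label{sec-proof-flat}

We keep the notation of Section \ref{sec-modules} and assume \eqref{eq-gamma}. Choose a reduced expression $v=s_1\cdots s_l$. Let $\alpha_i$ be the simple root of $s_i$, let $P_i=B\cup Bs_iB$, and put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. Consider
\[
Z:=K\times^{B_K}\bigl(Q\times^BP_1\times^B\cdots\times^BP_l\bigr)/N,\qquad
\pi:Z\to\tB,\quad[k,g,g_1,\dots,g_l]\mapsto kgg_1\cdots g_lN .
\]
The variety $Z$ is smooth. It is an $S$-torsor over the projective variety $Z/S$, and $\pi$ is the base change of $Z/S\to\cB$. So $\pi$ is projective.

The divisors $D_i=\{g_i\in B\}$ are smooth and irreducible, and they cross normally. Since $\ell(uv)=\ell(u)+\ell(v)$ for $u\in\sW_Q$, multiplication identifies their complement $U$ with $K\times^{B_K}\Omega$. The connection $\cL_1$ descends to a regular connection $\cL$ of rank one on $U$. As $\gamma$ is trivial on $B_K$, the function $f_\gamma$ descends to a unit $f$ on $U$. By smooth base change and the composition of direct images,
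\begin{equation}\label{eq-compactify}
a_+\cM_n^\sharp\simeq\pi_+j_+\bigl((\cL\otimes R_n)f^\eps\bigr)=\pi_+\cN_n ,
\end{equation}
compatibly with \eqref{eq-ses}.

\begin{lemma}\label{lem-orders}
We have $\ord_{D_i}f=\pr{\gamma}{\beta_i^\vee}$. The monodromy of $\cL$ around $D_i$ is trivial if and only if $\pr{\chi}{\beta_i^\vee}\in\Z$.
\end{lemma}

\begin{proof}
Let $x_\alpha(z)$ denote the root subgroups. The curve
\[
z\mapsto[1,1,\dot s_1,\dots,\dot s_{i-1},x_{-\alpha_i}(z),\dot s_{i+1},\dots,\dot s_l]
\]
meets $D_i$ transversally at $z=0$ and meets no other component. With suitable normalizations, a computation in $SL_2$ gives
\[
x_{-\alpha_i}(z)=x_{\alpha_i}(z^{-1})\,\dot s_i\,\alpha_i^\vee(z)\,x_{\alpha_i}(z^{-1}).
\]
The roots $s_1\cdots s_{i-1}\alpha_i$ and $(s_{i+1}\cdots s_l)^{-1}\alpha_i$ are positive. So for $z\neq0$, the image of the curve in $\Omega$ lies in $N\beta_i^\vee(z)^{-1}\dot vN$, where $\dot v=\dot s_1\cdots\dot s_l$. Hence $f_\psi=z^{\pr{\psi}{\beta_i^\vee}}$ along the curve, for every algebraic character $\psi$ of $Q$. The assertion about $f$ is the case $\psi=\gamma$, and the assertion about $\cL$ follows by linearity in $\psi$.
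\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
We check the hypothesis of Proposition \ref{prop-key}. The root $\beta_i$ is positive and $v^{-1}\beta_i<0$. As $v$ is the shortest element of its coset, $\beta_i\notin\Phi_Q^+$. Hence $\alpha:=w_Q\beta_i$ is positive, and $w^{-1}\alpha=v^{-1}\beta_i<0$. By \eqref{eq-w}, $\Real\pr{\lambda+\delta}{\alpha^\vee}>0$.

Suppose that the monodromy around $D_i$ is trivial. Since $\chi$ is $\sW_Q$-invariant, Lemma \ref{lem-orders} gives $\pr{\chi}{\alpha^\vee}\in\Z$. Thus $\pr{\lambda+\delta}{\alpha^\vee}$ is an integer, and it is positive. By \eqref{eq-gamma} and the $\sW_Q$-invariance of $\gamma$,
\[
\ord_{D_i}f=\pr{\gamma}{\beta_i^\vee}=\pr{\gamma}{\alpha^\vee}=0 .
\]

So Proposition \ref{prop-key} applies. By \eqref{eq-compactify} and Proposition \ref{prop-DR}, the connecting homomorphisms that \eqref{eq-ses} induces on $\cH^\bullet\DR$ vanish. Hence so do those induced on $H^\bullet(\fk,\ft_K;\Gamma_\kappa(\cdot))$. The theorem follows from Proposition \ref{prop-sections} by induction on $n$.
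\end{proof}

\section{Proof of Theorem \ref{thm-lattice}}\label{sec-proof-lattice}

The $\xi\in\Lambda$ for which $\lambda=\lambda_*+\xi$ lies in $\cQ$ and \eqref{eq-w} holds with a given $w$ form a cell. There are finitely many $w$, so we may fix one of them. The character $\chi$ can be chosen independently of $\xi$. Then $\cM_1$ and the holonomic module $\cH:=\cH^i\DR(\cM_1)$ do not depend on $\xi$. By Propositions \ref{prop-sections} and \ref{prop-DR},
\begin{equation}\label{eq-count}
k^i(\lambda)=\dim\Gamma_\kappa(\cH)^K,\qquad\kappa=-w^{-1}(\lambda+\delta)-\delta .
\end{equation}
These $\kappa$ lie in one class modulo $\Lambda$, and $\kappa+\delta$ is dominant. So they all lie in $\kappa_*+\Lambda^+$ for some $\kappa_*$ in that class, where $\Lambda^+$ is the monoid of dominant characters. It suffices to study \eqref{eq-count} as a function of $\eta=\kappa-\kappa_*$.

The sheaf $\cF=(p_*\cH)^{\kappa_*}$ is a coherent, weakly $K$-equivariant twisted $\cD$-module on $\cB$. We have $(p_*\cH)^{\kappa_*+\eta}=\cF\otimes\cO(\eta)$, where $\cO(\eta)=(p_*\cO_{\tB})^\eta$. Choose a $K$-stable good filtration of $\cF$. It induces a filtration of
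\[
\mathsf E:=\bigoplus_{\eta\in\Lambda^+}\Gamma(\cB,\cF\otimes\cO(\eta)).
\]

\begin{lemma}
The module $\gr\mathsf E$ is finitely generated over $\mathsf A:=\operatorname{Sym}(\fh)\otimes\C[H/N]$.
\end{lemma}

\begin{proof}
The algebra $\C[H/N]=\bigoplus_{\eta\in\Lambda^+}\Gamma(\cB,\cO(\eta))$ is finitely generated, and each of these line bundles is generated by its global sections. The sheaf $\gr\cF$ is coherent over $\cO_\cB\otimes\operatorname{Sym}(\fh)$. Therefore $\bigoplus_{\eta\in\Lambda^+}\gr\cF\otimes\cO(\eta)$ is coherent over $\cO_\cB\otimes\mathsf A$. Since $\cB$ is projective, its global sections form a finitely generated $\mathsf A$-module. By left exactness of $\Gamma$, $\gr\mathsf E$ is a submodule of that module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
The group $K$ is reductive. So $(\gr\mathsf E)^K$ is a finitely generated $\Lambda$-graded module over the finitely generated $\Lambda$-graded algebra $\mathsf A^K$, and its Hilbert function is $\eta\mapsto\dim\mathsf E_\eta^K$. Choose homogeneous generators of $\mathsf A^K$, of degrees $\theta_1,\dots,\theta_t$. Present the module over the polynomial ring in these generators, and pass to an initial submodule. A Stanley decomposition of the resulting monomial quotient gives
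\[
\dim\mathsf E^K_\eta=\sum_{j}\#\Bigl\{(n_k)\in\N^{J_j}:\eta=\eta_j+\sum_{k\in J_j}n_k\theta_k\Bigr\},
\]
a finite sum in which $\eta_j\in\Lambda$ and $J_j\subset\{1,\dots,t\}$.

Discard the summands that vanish on our cell. On that cell the left-hand side is finite, by \eqref{eq-count}. Hence, in each remaining summand, no non-trivial $\N$-linear combination of the $\theta_k$ is zero. So each summand is a translated vector partition function. By \cite{St}, it is a polynomial on each member of a finite partition of $\Lambda$ into cells.

Finally, the set where the sum is non-zero is a finite union of translates of finitely generated monoids. By quantifier elimination in Presburger arithmetic (see \cite{Wo}), it is a finite union of cells. A common refinement of all these partitions shows that the function is tabular.
\end{proof}

\section{The case of disconnected groups}

\begin{proof}[Proof of Theorem \ref{main4}]
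Identify $U(\fg)\otimes_{U(\fp)}(V\otimes\C_\lambda)^\vee$ with $M:=U(\fu^-)\otimes V^\vee$, on which the action of $L'$ is twisted by $\C_{-\lambda}$. The action of $\fu'$ defines linear maps
\[
A(\lambda):\Hom_{\fl'}(W^\vee,M)\longrightarrow\Hom_{\fl'}(\fu'\otimes W^\vee,M).
\]
The twists by $\C_{-\lambda}$ cancel, so these two spaces do not depend on $\lambda$. They are finite-dimensional by \eqref{F}. The maps $A(\lambda)$ are polynomial in $\lambda$ and commute with the finite group $\pi_0(L')$. By Fact \ref{fact-duality},
\[
\Diff_{G'}(\cV_\lambda,\cW_\lambda)\simeq(\ker A(\lambda))^{\pi_0(L')}.
\]
Moreover $\dim\ker A(\lambda)=\sum d(\mu-\lambda,\nu-\lambda|_{\ft'})$, where the sum runs over the highest weights of the constituents of $V^\vee|_\fl$ and $W^\vee|_{\fl'}$, with multiplicity.

Let $F$ be the affine space of all $\lambda'$ that satisfy the critical conditions satisfied by $\lambda$. By Theorem \ref{main1}, $\dim\ker A$ attains its minimum on $F$ at $\lambda$. Split $A$ into its restriction to the $\pi_0(L')$-invariants and its restriction to the other isotypic components. The dimensions of the two kernels are upper semicontinuous on the irreducible variety $F$. So the minimum of their sum is the sum of their minima, and both are minimal at $\lambda$.
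\end{proof}

\section{Examples and comparison with the de Sitter case}\label{sec-examples}

\subsection{Tensor products}

Let $\fg'$ be semisimple, and take $\fg=\fg'\oplus\fg'$ with Borel subalgebras. Fix $\eta$, and put $\nu=a+b-\eta$. Theorem \ref{main1} says that
\[
\dim\Hom_{\fg'}\bigl(M(\nu),M(a)\otimes M(b)\bigr)
\]
depends only on which of the numbers $\pr{a+\rho'}{\beta^\vee}$, $\pr{b+\rho'}{\beta^\vee}$ and $-\pr{\nu+\rho'}{\beta^\vee}$, for $\beta>0$, are positive integers, and on their values.

We check this directly for $\fg'=\mathfrak{sl}_3$ and $\eta=\alpha_1+\alpha_2$. Write $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in the basis of fundamental weights. Apply
\[
x_1f_1f_2\otimes1+x_2f_2f_1\otimes1+y_1\,1\otimes f_1f_2+y_2\,1\otimes f_2f_1+z_1f_1\otimes f_2+z_2f_2\otimes f_1
\]
to the highest weight vector. The result is a singular vector if and only if
\[
\begin{aligned}
(a_1+1)x_1+a_1x_2+b_1z_2&=0, &\qquad (b_1+1)y_1+b_1y_2+a_1z_1&=0,\\
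a_2x_1+(a_2+1)x_2+b_2z_1&=0, & b_2y_1+(b_2+1)y_2+a_2z_2&=0 .
\end{aligned}
\]
In a linear relation among these four equations, the two on the left must have the same coefficient $r$, and the two on the right the same coefficient $t$. The remaining conditions are
\[
(a_1+a_2+1)r=(b_1+b_2+1)t=b_2r+a_1t=b_1r+a_2t=0 .
\]
Hence the dimension is $2$, except on the following three lines, where it is $3$:
\[
\{b=0,\ a_1+a_2=-1\},\quad\{a=0,\ b_1+b_2=-1\},\quad\{a_1+a_2=b_1+b_2=a_1+b_1=-1\}.
\]
The first two lines are cut out by hyperplanes \eqref{hyp1}. The third arises from the quadric $a_1b_1=a_2b_2$. On the plane $a_1+a_2=b_1+b_2=-1$, this quadric reduces to the linear equation $\pr{\nu+\rho'}{\alpha_1^\vee}=-1$, as the theorem predicts. A general point of the third line lies on only two hyperplanes \eqref{hyp1}. So the hyperplanes \eqref{hyp2} cannot be omitted.

\subsection{The pair $(SO_0(4,1),SO_0(3,1))$}

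In the notation of \cite{PV1,PV3}, consider the bundles $\cV^{2N+1}_\lambda\to S^3$ and $\cL_{m,\nu}\to S^2$. Here $P'$ is connected, and the two highest weights are $(-\lambda,N)$ and $(-\nu,-m)$. We have $\rho=(\frac32,\frac12)$ and $\rho'=(1,0)$. The critical conditions say that one of the numbers
\[
1-\lambda-N,\quad 2-\lambda+N,\quad 3-2\lambda,\quad \nu-1+m,\quad \nu-1-m
\]
is a given positive integer.

For $N=1$ and $m\neq0$, the main theorem of \cite{PV1} finds non-zero operators in two cases. The first is $|m|=1$ and $\nu-\lambda\in\N$; these are whole families. The second is $|m|>1$, $\lambda\in\Z_{\le1-|m|}$ and $\nu\in\{0,1,2\}$. These are zero-dimensional flats, at which both $1-\lambda-N$ and $\nu-1+|m|$ are positive integers, and they fill up finitely many cells. That classification is therefore a part of the table of Theorem \ref{main2} for this pair.

\section{Appendix: Localization and weights}

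Here we state the two external results on $\cD$-modules that were used above. The notation of the first is that of Section \ref{sec-step1}.

\begin{fact}[Beilinson--Bernstein \cite{BB1}; see {\cite[Chs.~1, 5]{Mi}}]\label{fact-BB}
Suppose that $\Real(\kappa+\delta)$ is dominant.
\begin{enumerate}
\item The functor $\Gamma_\kappa$ is exact on monodromic modules.
\item For $y\in\sW$, let $\cJ_y$ be the direct image to $\tB$ of the rank one connection on $ByB/N$ generated by the symbol $u\dot yhN\mapsto h^\kappa$ $(u\in N$, $h\in S)$. Then $\Gamma_\kappa(\cJ_y)$ is the dual Verma module of highest weight $-y(\kappa+\delta)-\delta$.
\end{enumerate}
\end{fact}

Assertion (1) is usually stated for sheaves on which $\fs$ acts by the scalar $\kappa$. The case of generalized eigensheaves follows by filtering them and passing to the limit. To check the normalization in (2), take $\kappa$ dominant integral and $y$ the longest element. Then $\Gamma_\kappa(\cJ_y)$ contains $\Gamma(\cB,\cO(\kappa))$, whose highest weight is $-y\kappa$.

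For the second result we use the category $\MTM(Z)$ of algebraic mixed twistor $\cD$-modules on a smooth quasi-projective variety $Z$, with exponents of purely imaginary type. This class is stable under the operations below. It has an exact faithful functor to holonomic $\cD_Z$-modules, given by setting the twistor parameter equal to $1$. The word ``lift'' refers to this functor.

\begin{fact}[Sabbah \cite{Sa}, Mochizuki {\cite{Mo1}, \cite[Chs.~7, 10, 11, 14]{Mo2}}]\label{fact-twistor}
The category $\MTM(Z)$ is abelian. A subquotient of a pure object is pure of the same weight, and there is no non-zero morphism between pure objects of different weights. The Tate twist $(1)$ lowers weights by $2$ and does not change the underlying $\cD$-module. Moreover:
\begin{enumerate}
\item For a projective morphism $\pi$, the cohomological functor $(\cH^i\pi_+)_i$ lifts. The lift of $\cH^i\pi_+$ sends pure objects of weight $k$ to pure objects of weight $k+i$.
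\item If $j$ is the inclusion of the complement of a hypersurface, the exact functors $j_!$ and $j_*=j_+$ lift, together with their adjunctions. If $\cT$ is pure of weight $k$, so is the image of $j_!\cT\to j_*\cT$.
\item Every regular connection $\cL$ of rank one lifts to a smooth pure object $\cT_1$. For a unit $f$, the module $(\cL\otimes R_n)f^\eps$ lifts to an object $\cT_n$, and $\eps$ lifts to a morphism $\cT_n\to\cT_n(-1)$. The successive quotients of the $\eps$-adic filtration are $\cT_1(b)$ for $0\le b<n$.
\item Let $\cT$ be smooth and pure of weight $k$, and let $D$ be a simple normal crossing divisor. Filter the localization $\cT(*D)$ by the number of polar components. Then the $a$-th graded piece is pure of weight $k+a$.
\end{enumerate}
\end{fact}

These are the twistor counterparts of the basic properties of Saito's mixed Hodge modules \cite{Sai}. The object $\cT_n$ in (3) is Beilinson's construction. We need the twistor theory only because the monodromy of $\cL$ is not unitary when $\lambda$ is not real.

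\end{document}
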